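# Gaussian Wigner distributions and the cost of seeing squeezing in photon counts: the displaced and multimode case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arvind, Mukunda and Simon showed that a centered single mode Gaussian state has nonclassical photon statistics as soon as it is squeezed. This is extended here to any displacement and any number of modes, using only the total photon count. The main result determines what it takes to observe the transition. As the squeezing ε tends to zero, the exact leading asymptotics are found for the lowest violated moment condition, the distance from classical statistics, and the optimal number of counts. That number grows exponentially in 1/ε, or in 1/√ε if the squeezed quadrature is displaced, whereas homodyne detection needs only O(ε⁻²) measurements.

## I. Introduction

Quadrature squeezing is a phase sensitive property of light, while a photon counter is blind to phase. It is therefore natural to ask whether the counts of a squeezed field betray its quantum character, and how many counts this takes.

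A state of $m$ modes is called classical if the weight in its diagonal representation [1],
$$\hat\rho=\int\frac{d^{2m}z}{\pi^m}\,\phi(z)\,|z\rangle\langle z|,\tag{1.1}$$
is a probability measure. The distribution of the total photon number $\hat n$ is then a Poisson mixture,
$$p(n)=\int_0^\infty e^{-I}\frac{I^n}{n!}\,d\mu(I),\qquad\mu\ge0 .\tag{1.2}$$
Following Arvind, Mukunda and Simon [2], a nonclassical state is called *weakly* nonclassical if (1.2) still holds, and *strongly* nonclassical if it fails. For several modes, failure of (1.2) implies that the joint photon number distribution is nonclassical too.

Those authors proved that centered single mode Gaussian states are never weakly nonclassical [3], and left the displaced and multimode cases for later work. Finite tests of (1.2) have since been developed extensively. They include three-term inequalities [4], a complete hierarchy of Hankel conditions [5], and tight or optimized witnesses for incomplete data [6]. For Gaussian states, Avagyan, Knill and Glancy determined which parameters the total count distribution fixes [7]. Arkhipov showed that intensity moments of low order suffice to detect nonclassicality if the experimenter may first apply coherent displacements [8]. To my knowledge, neither the order nor the number of counts needed without such a phase reference has been determined, even for the states of [3].

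This paper has two aims. The first is to show that no Gaussian state is weakly nonclassical, which follows quickly from the known generating function. The second and main aim is to find the exact rate at which the evidence in the counts fades at the onset of squeezing. The upper and lower bounds match, including the constant in the exponent.

Section II sets up three measures of the difficulty of detection. Section III proves the dichotomy for Gaussian states and states the asymptotic laws. Section IV analyses polynomials near the edge of the intensity distribution, and Section V uses them to prove the laws. Section VI gives a weakly nonclassical example and some closing remarks.

## II. Nature of the conditions on $p(n)$

Define
$$G(s)=\sum_np(n)(1-s)^n,\qquad m_k(s)=(-1)^kG^{(k)}(s).\tag{2.1}$$
Under (1.2) we have $G(s)=\int e^{-sI}d\mu$, which is analytic for $\operatorname{Re}s>0$. Moreover, for each polynomial $W=\sum W_kI^k$ that is nonnegative on $[0,\infty)$,
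$$\sum_kW_k\,m_k(s)=\int W(I)e^{-sI}d\mu\ge0 .\tag{2.2}$$
Every such $W$ equals $P_0^2+IP_1^2$, with neither term of higher degree than $W$ [9]. So (2.2) says that two Hankel matrices are positive semidefinite. At $s=1$ the $m_k$ are $k!\,p(k)$, and these are the local conditions of [4,5]. At $s=0$ they are the factorial moments [5,10].

The three measures are as follows.

* The **order** $N_s$ is the least degree of a $W$ that violates (2.2).
* The **distance** $\delta$ is the infimum of $\frac12\sum_n|p(n)-q(n)|$ over Poisson mixtures $q$. For one mode this is the trace distance from the phase averaged state to the classical states [11].
* The **number of counts** $M$ is the least number of independent measurements of $\hat n$ from which some test declares $\hat\rho$ nonclassical with probability at least $2/3$, while doing so for each classical state with probability at most $1/3$. The test may be tailored to $\hat\rho$.

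## III. The case of general Gaussian Wigner distributions

Let the variance matrix have eigenvalues $\frac12+\lambda_j$, $j=1,\dots,2m$, where the vacuum has $\lambda_j=0$. Let $b_j$ be half the square of the mean along the $j$th eigenvector. The Weyl symbol of $(1-s)^{\hat n}$ at the phase space point $\xi$ is $(1-s/2)^{-m}\exp[-s|\xi|^2/(2-s)]$. Averaging it over the Wigner distribution gives the known formula (compare [7])
$$G(s)=\prod_j(1+\lambda_js)^{-1/2}\exp\Big(-\frac{b_js}{1+\lambda_js}\Big).\tag{3.1}$$
If all $\lambda_j\ge0$, then $\phi$ is a possibly degenerate Gaussian and the state is classical. Otherwise the state is squeezed.

**Theorem 1.** *Every squeezed Gaussian state is strongly nonclassical. So is every finite mixture of Gaussian states, and every mixture of centered Gaussian states, in which squeezed states have positive weight.*

*Proof.* Take a finite mixture, and let $-\epsilon$ be the lowest $\lambda_j$ in any component. If (1.2) held, the weighted sum of the expressions (3.1) would continue analytically through $s=1/\epsilon$. The components without the eigenvalue $-\epsilon$ are analytic there. The sum of the others is positive on $(0,1/\epsilon)$, and as $s\uparrow1/\epsilon$ it either diverges or vanishes faster than any power. An analytic function can do neither.

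For a centered state, a Gaussian integral in polar coordinates shows that (3.1) is the average of $(1+s\sum\lambda_ju_j^2)^{-m}$ over unit vectors $u\in\mathbb R^{2m}$. A mixture of centered states thus has $G(s)=\int(1+sx)^{-m}d\varsigma(x)$, where $\varsigma\ge0$ lives on $x>-\frac12$ and gives positive weight to $x<0$. The part with $x\ge0$ is analytic for $\operatorname{Re}s>0$. The part with $x<0$ is a power series with positive coefficients and finite radius of convergence. By Pringsheim's theorem it is singular at a positive value of $s$, so (1.2) fails. ∎

Now consider the onset of squeezing. Let $d\ge1$ of the $\lambda_j$ equal $-\epsilon$, with $\epsilon\to0$. Let the other $r=2m-d\ge1$ be fixed and positive, with maximum $\lambda$ and minimum $\ell$. The $b_j$ are fixed too, and $b$ denotes their sum over the squeezed directions. The case $d=1$ describes the approach to a generic boundary point of the classical Gaussian states, and $r=d=2$ includes noisy twin beams. There are two regimes, each with a small parameter $\eta$, an index $c$ and a power series $\Phi(s)=\sum\phi_ks^k$:
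$$\begin{aligned}b=0:&\quad\eta=\epsilon,&&c=\tfrac r2+1,&&\Phi(s)=(1-s)^{-d/2-1}\big(1-\tfrac{r+d}{r}s\big);\\ b>0:&\quad\eta=\sqrt{b\epsilon},&&c=\tfrac r2,&&\Phi(s)=e^{-s^2}.\end{aligned}\tag{3.2}$$
On real functions of bounded support in $L^2([0,\infty),y^{c-1}dy)$, put $(T\psi)(y)=\int_y^\infty\psi(t)\,dt$ and
$$Q[\psi]=\sum_{k\ge0}\phi_k\sum_{j=0}^k\binom kj\,(T^j\psi,T^{k-j}\psi).\tag{3.3}$$
Let $\kappa$ be the infimum of those $\theta$ for which $Q[\psi]<0$ for some $\psi$ supported in $[0,\theta]$. It depends only on $r$, $d$ and the regime.

**Theorem 2.** *We have $0<\kappa<\infty$. Put*
$$\lambda_s=\frac{\lambda}{1+s\lambda},\qquad\alpha=\sqrt{1+2\lambda},\qquad\gamma=\sqrt{1+\lambda},\qquad\Omega_\zeta=\frac{2\lambda}{\zeta}\ln\frac{\zeta+1}{\zeta-1}.$$
*Then, as $\epsilon\to0$ with $s\ge0$ fixed,*
$$N_s\sim\frac{2\kappa\lambda_s}{\eta},\qquad\ln\frac1\delta\sim\frac{\kappa\,\Omega_\alpha}{\eta},\qquad\ln M\sim\frac{\kappa\,\Omega_\gamma}{\eta}.\tag{3.4}$$

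Here $\sim$ means that the ratio tends to one. Below, $C$ denotes constants independent of $\epsilon$.

## IV. Polynomials near the edge of the intensity distribution

The limit taken here is a hard edge scaling limit. Related limits give the sharp constants in Markov inequalities through Volterra operators [12], and passing to entire functions by compactness is a method of Lubinsky [13].

### A. The constant $\kappa$

On $[0,\theta]$ the Hilbert–Schmidt norm of $T^j$ is at most $\theta^j/(j-1)!$. After rescaling to $[0,1]$, $Q$ is therefore the form of $1+K(\theta)$, where $K(\theta)$ is compact, entire in $\theta$, and zero at $\theta=0$. Hence $\kappa>0$.

By the analytic Fredholm theorem [14], $1+K(\theta)$ is invertible outside a discrete set of $\theta$. Every $\theta<\kappa$ thus lies below some $\theta'<\kappa$ at which the operator is both nonnegative and invertible. It follows that
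$$Q[\psi]>0\quad\text{if }\psi\ne0\text{ is supported in }[0,\theta]\text{ with }\theta<\kappa.\tag{4.1}$$

To see that $\kappa$ is finite, take $\psi_t=e^{-y/t}$, for which $T\psi_t=t\psi_t$. Cut these functions off at $y=\theta$ and let $\theta\to\infty$. By dominated convergence the bilinear form of $Q$ on $\psi_t,\psi_{t'}$ tends to
$$\Gamma(c)\,(tt')^c\,(t+t')^{-c}\,\Phi(t+t'),$$
provided $t+t'$ is below the radius of convergence of $\Phi$. If $\kappa$ were infinite, $s^{-c}\Phi(s)$ would be nonnegative and log-convex in that range. For $b=0$ it is negative near $s=1$, and for $b>0$ it is strictly log-concave at large $s$. So $\kappa<\infty$.

### B. A scaling lemma

Let $g_{a,\ell}(x)=x^{a-1}e^{-x/\ell}/(\Gamma(a)\ell^a)$ be the gamma density. Consider measures $d\nu=x^{c-1}h(x)\,dx$ on $[0,\infty)$ and functionals on polynomials
$$\mathcal L(U)=\sum_k(-\eta)^k\int\varphi_k(x)\,U^{(k)}(x)\,d\nu(x),\tag{4.2}$$
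both depending on $\eta\to0$. Assume the following.

1. $\nu$ is a positive combination of densities $g_{a,\ell}$ with $a\ge\frac12$ and $\ell$ bounded away from zero.
2. $h(\eta\xi)\to1$ locally uniformly in $\xi$. Whenever $\Lambda'<\lambda<\Lambda''$, eventually $C^{-1}e^{-x/\Lambda'}\le h(x)\le Ce^{-x/\Lambda''}$.
3. $|\varphi_k|\le C^{k+1}$, $\varphi_0\to1$ uniformly, and $\varphi_k(\eta\xi)\to\phi_k$ for each $\xi$.

**Lemma.** *Let $\eta$ be small. (i) If $\theta<\kappa$, then $\mathcal L(P^2)>0$ for every real $P\neq0$ of degree at most $\theta\lambda/\eta$. (ii) If $\theta>\kappa$, some real $P$ of degree at most $\theta\lambda/\eta$ has $\mathcal L(P^2)=-1$ and $\int P^2d\nu\le C$.*

*Proof. Derivative bounds.* If $\deg P\le D$, then
$$\int xP'^2d\nu\le\frac D\ell\int P^2d\nu,\qquad\int(P^{(j)})^2d\nu\le\frac{2(D/\ell)^{2j}}{(j-1)!^2}\int P^2d\nu .\tag{4.3}$$
It suffices to check this for $g_{a,1}$. Its orthogonal polynomials are the Laguerre polynomials $L_k=L_k^{(a-1)}$, with squared norms $v_k=(a)_k/k!$. The first bound follows from Laguerre's differential equation. For the second, use
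$$\partial^jL_k=(-1)^j\sum_{i\le k-j}\binom{k-i-1}{j-1}L_i,\qquad\sum_{i<k}v_i=\frac{kv_k}{a}.$$
These bound the squared Hilbert–Schmidt norm of $\partial^j$ by $D^{2j}/(a\,(j-1)!^2)$.

*The limiting form.* Put $f(\xi)=\eta^{c/2}P(\eta\xi)$ and
$$\|f\|_\eta^2=\int_0^\infty f^2\xi^{c-1}h(\eta\xi)\,d\xi=\int P^2d\nu.$$
When $D=O(1/\eta)$, (4.3) gives, for $j\ge1$,
$$\|f^{(j)}\|_\eta\le\frac{C^j}{(j-1)!}\|f\|_\eta,\qquad\|\sqrt\xi\,f^{(j)}\|_\eta\le C_j\|f\|_\eta .\tag{4.4}$$
We use the Fourier–Bessel transform
$$\tilde\psi(\xi)=\int_0^\infty\psi(y)\,\mathcal J_c(\xi y)\,y^{c-1}dy,\qquad\mathcal J_c(x)=\sum_k\frac{(-x)^k}{k!\,\Gamma(c+k)},$$
which is unitary on $L^2(y^{c-1}dy)$. Since $\partial_y[y^c\mathcal J_{c+1}(\xi y)]=y^{c-1}\mathcal J_c(\xi y)$, we have $\tilde\psi'=-\widetilde{T\psi}$.

Suppose that $\|f\|_\eta$ is bounded and that $f\to\tilde\psi$ locally uniformly in $\mathbb C$, where $\psi$ has bounded support. Then
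$$\mathcal L(P^2)-\|f\|_\eta^2\longrightarrow Q[\psi]-\|\psi\|^2 .\tag{4.5}$$
Indeed, expand $(f^2)^{(k)}$ by Leibniz's rule. For $k\ge1$ each product contains a derivative, so by (4.4) the range $\xi>A$ contributes $O(A^{-1/2})$ to it. On $[0,A]$ the integrands converge boundedly. The first bound in (4.4) dominates the sum over $k$, and the term $k=0$ is $\|f\|_\eta^2+o(1)$. Unitarity identifies the limit with (3.3).

*Discretization.* Fix $\Lambda>0$ and put
$$\Delta=\frac\eta\Lambda,\qquad\omega_j=\Delta^c\frac{\Gamma(j+c)}{j!},\qquad E_j=\frac{j!}{\Gamma(j+c)}L_j^{(c-1)}.$$
Divide the half-line into consecutive intervals $I_j$ with $\int_{I_j}y^{c-1}dy=\omega_j$. Their endpoints are $\Delta(j+O(1))$. Write $f(\xi)=\sum_{j\le D}\omega_ju_jE_j(\Delta\xi)$, and let $\psi_f$ be the step function equal to $u_j$ on $I_j$. Orthogonality gives
$$\|\psi_f\|^2=\int_0^\infty f^2\xi^{c-1}e^{-\Delta\xi}d\xi .\tag{4.6}$$
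Comparing power series shows that $E_j(\Delta\xi)-\mathcal J_c(\xi y)\to0$ uniformly for bounded $y\in I_j$ and bounded complex $\xi$. So $f-\tilde\psi_f\to0$ locally uniformly whenever $\|\psi_f\|$ and $D\Delta$ stay bounded.

*Part (i).* Suppose that along a sequence $\|f\|_\eta=1$ and $\mathcal L(P^2)\le0$. Choose $\Lambda<\lambda$ with $\theta\lambda/\Lambda<\kappa$. By assumption 2 and (4.6), the $\psi_f$ are bounded. A subsequence converges weakly to some $\psi$ supported in $[0,\theta\lambda/\Lambda]$, and then $f\to\tilde\psi$ locally uniformly. Fatou's lemma gives $\|\psi\|\le1$, while (4.5) gives $1+Q[\psi]-\|\psi\|^2\le0$. Hence $\psi\ne0$ and $Q[\psi]\le0$, contradicting (4.1).

*Part (ii).* Choose $\Lambda>\lambda$ and $\theta'$ with $\kappa<\theta'<\theta\lambda/\Lambda$. Take $\psi$ supported in $[0,\theta']$ with $\|\psi\|=1$ and $Q[\psi]<0$, and let $u_j$ be its weighted average on $I_j$. The resulting $P$ has the permitted degree. Also $\psi_f\to\psi$ in norm, and $f\to\tilde\psi$ locally uniformly.

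The integral (4.6) tends to $1=\|\tilde\psi\|^2$, so none of its mass escapes to infinity. Since $h(\eta\xi)\le Ce^{-\Delta\xi}$, it follows that $\|f\|_\eta\to1$. Now (4.5) gives $\mathcal L(P^2)\to Q[\psi]<0$, and it remains only to normalize $P$. ∎

### C. Application to Gaussian states

Let $Y_j$ be independent standard normal variables, and put
$$X=\tfrac12\sum_j\big(\sqrt{2b_j}+\sqrt{\lambda_j}\,Y_j\big)^2,$$
where $\sqrt{\lambda_j}$ is imaginary in the squeezed directions. Then $G(s)=\mathbb E\,e^{-sX}$ and $m_k(s)=\mathbb E\,X^ke^{-sX}$. These expectations converge absolutely for $-1/\lambda<s<1/\epsilon$.

**Proposition.** *Let $\epsilon$ be small.*

*(a) If $\theta<\kappa$, then $\mathbb E[e^{-sX}X^\sigma P(X)^2]>0$ for $\sigma=0,1$ and all real $P\ne0$ of degree at most $\theta\lambda_s/\eta$. This holds uniformly for $s$ in compact subsets of $(-1/\lambda,\infty)$.*

*(b) If $\theta>\kappa$ and $s\ge0$ is fixed, there is a polynomial $W$, nonnegative on $[0,\infty)$ and of degree at most $2\theta\lambda_s/\eta+1$, such that*
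$$\mathbb E[e^{-sX}W(X)]=-1,\qquad\int_0^\infty We^{-x/\Lambda}dx\le e^{O(\eta^{-1/2})}\quad\text{for each }0<\Lambda<\lambda_s .\tag{4.7}$$

*Proof.* As a function of $t$, $G(s+t)/G(s)$ again has the form (3.1), with parameters $\lambda_j/(1+s\lambda_j)$ and $b_j/(1+s\lambda_j)^2$. This replaces $\lambda$ by $\lambda_s$ and $\eta$ by $\eta(1+o(1))$. It therefore suffices to treat $s=0$ while allowing the positive $\lambda_j$ and the $b_j$ to vary and converge, with positive parameters keeping positive limits. Uniformity in $s$ then follows by taking convergent subsequences.

Write $G(s)=e^{-bs}G_+(s)S(s)$, where $G_+$ collects the $r$ factors with $\lambda_j>0$ and
$$S(s)=(1-\epsilon s)^{-d/2}\exp\Big(-\frac{b\epsilon s^2}{1-\epsilon s}\Big).$$
The function $G_+$ is the Laplace transform of a probability measure $\nu_+$, the law of half the squared length of a nondegenerate Gaussian vector in $\mathbb R^r$. Its density is proportional to $x^{r/2-1}$ times the average of the Gaussian density over the sphere of radius $\sqrt{2x}$. This gives assumption 2, up to a harmless normalization.

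Next put $v=1/(1+\ell s)$. Then
$$\frac1{1+\lambda_js}=\frac{(\ell/\lambda_j)\,v}{1-(1-\ell/\lambda_j)v},\qquad-\frac{b_js}{1+\lambda_js}=-\frac{b_j}{\lambda_j}+\frac{b_j/\lambda_j}{1+\lambda_js}.$$
So $G_+=v^{r/2}\sum_k\pi_kv^k$ with $\pi_k\ge0$. In other words, $\nu_+$ has density $\sum_k\pi_kg_{r/2+k,\ell}$, which is Ruben's expansion [15]. This gives assumption 1. The measure $(x+b)\nu_+$ also satisfies both assumptions, with the index $c$ of (3.2).

Comparing generating functions, we find for any polynomial $U$
$$\mathbb E\,U(X-b)=\int S(-\partial)U\,d\nu_+,\tag{4.8}$$
$$\mathbb E\,X\,U(X-b)=\int\big[(x+b)S(-\partial)-S'(-\partial)\big]U\,d\nu_+ .\tag{4.9}$$

Suppose $b>0$. Uniformly on $|s|\le1$ we have $S(s/\eta)\to e^{-s^2}$ and $S'(s/\eta)=O(\eta)$. The Lemma thus applies to (4.8) with $\nu=\nu_+$, and to (4.9) with $\nu=(x+b)\nu_+$.

Suppose $b=0$. Then $X$ is real with a continuous law, so the case $\sigma=0$ of (a) is immediate. For $\sigma=1$, the identity $\int Ug_{a,\ell}\,dx=\int(U/\ell-U')\,(x/a)\,g_{a,\ell}\,dx$ gives
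$$\int U\,d\nu_+=\int(U/\ell-U')\,u(x)\,x\,d\nu_+ .$$
Here $u(x)$ is the average of $1/(r/2+k)$ with weights $\pi_kg_{r/2+k,\ell}(x)$, so $0<u\le2/r$ and $u(\eta\xi)\to2/r$. Hence (4.9) has the form (4.2) with $\nu=x\nu_+$ and
$$\sum_k\varphi_k(x)s^k=(1-s)^{-d/2}-\tfrac d2\,u(x)\,(\epsilon/\ell+s)\,(1-s)^{-d/2-1}.$$
At $x=\eta\xi$ this tends to $\Phi(s)$, so the Lemma applies again. This proves (a).

For (b), take $P$ from part (ii) of the Lemma, applied to (4.8) if $b>0$ and to (4.9) if $b=0$. Set $W(x)=P(x-b)^2$ or $W(x)=xP(x)^2$ respectively. By assumption 2, the integral in (4.7) is at most $C\int_1^\infty P(x-1-b)^2d\nu$. Taylor's formula and (4.3) bound this by
$$C\Big[1+\sum_{j\ge1}\frac{(C/\eta)^j}{j!\,(j-1)!}\Big]^2=e^{O(\eta^{-1/2})}.\qquad∎$$

## V. The order, the distance and the number of counts

The law for $N_s$ follows at once from the Proposition and the decomposition $W=P_0^2+IP_1^2$. For the other two laws we construct a classical imitation of the state and a witness against all classical states. Moment matching and its dual, polynomial approximation, are standard tools for statistical bounds [16]. The point here is to choose $s$ so that the two bounds meet.

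Put $z=1-s$ and $R=1+1/\lambda$. For a chosen $s_0\in(0,1]$ and $z_0=1-s_0$, the function
$$B_R(z)=\frac{z-z_0}{2R-z_0-z}$$
maps the half-plane $\operatorname{Re}z<R$ onto the unit disc. Two choices of $s_0$ will be used:
$$s_0=\frac2{\alpha+1}:\quad\lambda_{s_0}=\frac\lambda\alpha,\quad|B_R|=\frac{\alpha-1}{\alpha+1}\ \text{ on }|z|=1;\tag{5.1}$$
$$s_0=\frac1{\gamma+1}:\quad\lambda_{s_0}=\frac\lambda\gamma,\quad|B_R|^2=\frac{\gamma-1}{\gamma+1}\ \text{ on }|z|=\sqrt R .\tag{5.2}$$
In each case the zero and the pole of $B_R$ are inverse points for the circle in question. In case (5.2) the minimum of $|B_R|$ on $|z|=1$ is attained at $z=1$, and it also equals $(\gamma-1)/(\gamma+1)$.

### A. A classical imitation

Fix $\theta<\kappa$ and put $D=\lfloor\theta\lambda_{s_0}/\eta\rfloor$. By part (a), the functional $U\mapsto\mathbb E[e^{-s_0X}U(X)]$ has a Gauss quadrature with nodes $x_1,\dots,x_D>0$ and weights $a_i>0$, exact below degree $2D$ [9]. Define
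$$F(s)=\sum_ia_ie^{(s_0-s)x_i}.$$
This is the Laplace transform of a positive measure on $[0,\infty)$, and $F-G$ vanishes to order $2D$ at $s_0$.

We need a bound on $F$ that is uniform in $\epsilon$. Fix $s_1\in(-1/\lambda,s_0)$ and put $t=s_0-s_1$. Let $H$ be the polynomial of degree below $2D$ that matches $e^{tx}$ and its derivative at the nodes, and let $\Pi=\prod_i(x-x_i)$. The Hermite–Genocchi formula for divided differences gives, for all complex $x$,
$$e^{tx}-H(x)=\Pi(x)^2\int_0^te^{ux}\,d\varsigma(u)$$
with a positive measure $\varsigma$. Since $F(s_1)=\mathbb E[e^{-s_0X}H(X)]$,
$$G(s_1)-F(s_1)=\int_0^t\mathbb E\big[e^{-(s_0-u)X}\Pi(X)^2\big]\,d\varsigma(u)\ge0 .\tag{5.3}$$
The sign follows from part (a), because $\lambda_s\ge\lambda_{s_0}$ for $s\le s_0$. Hence $|F(s)|\le G(s_1)$ whenever $\operatorname{Re}s\ge s_1$.

For fixed $\tau<1$, the disc $|B_R|\le\tau$ is a compact subset of $\operatorname{Re}s>-1/\lambda$. Both $F$ and $G$ are therefore analytic and uniformly bounded on it for small $\epsilon$. Schwarz's lemma gives
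$$|F-G|\le C\,(|B_R|/\tau)^{2D}\quad\text{on that disc.}\tag{5.4}$$
Let $q$ be the Poisson mixture with generating function $F/F(0)$. On a circle $|z|=\varrho$ with $1<\varrho<R$, the maximum principle bounds $|F(0)-1|$ by the maximum of $|F-G|$. For $\tau$ close to one, Cauchy's estimate then yields
$$|p(n)-q(n)|\le C\varrho^{-n}\max_{|z|=\varrho}(|B_R|/\tau)^{2D}.\tag{5.5}$$
Take the choice (5.1) and sum over $n$. Letting $\varrho\downarrow1$, $\tau\uparrow1$ and $\theta\uparrow\kappa$ after $\epsilon\to0$, we obtain
$$\liminf\eta\ln(1/\delta)\ge\kappa\,\Omega_\alpha .\tag{5.6}$$

For $M$ we also need a lower bound on $p(n)$. Let $p_0(n)$ be the classical distribution generated by $e^{-bs}G_+$. It is the convolution of a sequence proportional to $(\frac12)_nR^{-n}/n!$ with a nonnegative sequence whose first term is positive. Consequently
$$p_0(n)\ge C^{-1}(n+1)^{-1/2}R^{-n},\qquad p_0(n-1)\le2R\,p_0(n).$$
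Since $S(1-z)=1+O(\epsilon)$ on $|z|\le4R$, Cauchy's estimate gives $p(n)=(1+O(\epsilon))\,p_0(n)$ uniformly in $n$.

Take the choice (5.2) and $\varrho>\sqrt R$. Then (5.5) gives
$$\chi^2\equiv\sum_n\frac{(p(n)-q(n))^2}{p(n)}\le C\max_{|z|=\varrho}(|B_R|/\tau)^{4D}.$$
A successful test forces the total variation distance between the $M$-fold products of $p$ and $q$ to be at least $1/3$. Four times the square of that distance is at most $(1+\chi^2)^M-1$. Hence $M\ge\ln(13/9)/\chi^2$. Letting $\varrho\downarrow\sqrt R$, $\tau\uparrow1$ and $\theta\uparrow\kappa$ gives
$$\liminf\eta\ln M\ge\kappa\,\Omega_\gamma .\tag{5.7}$$

### B. A matching witness

Fix $\theta>\kappa$. Take $W$ from part (b) at $s=s_0$, let $N$ be its degree, and define
$$w(n)=\sum_{k\le n}W_k\frac{n!}{(n-k)!}z_0^{\,n-k}.$$
The mean of $w$ in a Poisson distribution of intensity $I$ is $W(I)e^{-s_0I}\ge0$. So $w$ has nonnegative mean in every classical state, while its mean under $p$ is $-1$.

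The rational function
$$\Psi(z)=\sum_k\frac{k!\,W_k}{(z-z_0)^{k+1}}$$
equals $\sum_nw(n)z^{-n-1}$ for $|z|>z_0$, and equals $\int_0^\infty W(x)e^{-(z-z_0)x}dx$ for $\operatorname{Re}z>z_0$. Fix $R'>R$. Since $R-z_0=1/\lambda_{s_0}$, (4.7) gives $|\Psi|\le e^{O(\eta^{-1/2})}$ on the line $\operatorname{Re}z=R'$. The product $\Psi B_{R'}^{N+1}$ is bounded and analytic to the left of that line, on which $|B_{R'}|=1$. The maximum principle and Cauchy's estimate give
$$|w(n)|\le e^{O(\eta^{-1/2})}\,\varrho^{\,n+1}\max_{|z|=\varrho}|B_{R'}|^{-N-1},\qquad z_0<\varrho<R .\tag{5.8}$$

Take the choice (5.1) and $\varrho=1$. We have $2\delta\ge1/\sup|w|$. Letting $R'\downarrow R$ and $\theta\downarrow\kappa$ gives $\limsup\eta\ln(1/\delta)\le\kappa\Omega_\alpha$. With (5.6), this proves the law for $\delta$.

Now take the choice (5.2), and put
$$Z=\max\Big\{\sup_n|w(n)|,\ \sum_np(n)w(n)^2\Big\}.$$
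Bound the first entry by (5.8) with $\varrho=1$. Bound the second by (5.8) with $\varrho$ just below $\sqrt R$, where $\sum p(n)\varrho^{2n}=G(1-\varrho^2)$ stays bounded. By (5.2) and the remark after it, the two entries obey the same exponential bound. Letting $\varrho\uparrow\sqrt R$ and $R'\downarrow R$, we get $\limsup\eta\ln Z\le\theta\,\Omega_\gamma$.

The test is of the betting type [17]. Put $t=1/(2Z)$, record $M'=\lceil100/t\rceil$ counts $n_i$, and declare the state nonclassical if
$$\prod_i\big(1-t\,w(n_i)\big)\ge3 .$$
For a classical state the product is positive with mean at most one, so Markov's inequality bounds the probability of this event by $1/3$.

For $|u|\le\frac12$ we have $\ln(1-u)\ge-u-u^2$ and $|\ln(1-u)|\le2|u|$. Under $p$, the logarithm of each factor therefore has mean at least $t/2$ and variance at most $2t$. Since $M't\ge100$, Chebyshev's inequality shows that the test succeeds with probability above $2/3$.

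Thus $M\le200Z+1$. Letting $\theta\downarrow\kappa$ and using (5.7) completes the proof of Theorem 2. ∎

## VI. Concluding remarks

Squeezing makes every Gaussian state strongly nonclassical, but the evidence in the counts vanishes faster than any power of $\epsilon$ at the threshold. A phase reference changes this completely. If $\hat x$ is the squeezed quadrature with its mean subtracted, $\cos\hat x$ has expectation $e^{-1/4+\epsilon/2}$, against at most $e^{-1/4}$ in any classical state. So $O(\epsilon^{-2})$ homodyne measurements suffice.

The restriction on mixtures in Theorem 1 is needed. Take a centered single mode Gaussian state with $q$ variance $\frac12-\epsilon$ along a principal axis, and displace it along $q$ by a centered normal variable $q_0$ of variance exceeding $\epsilon$. The result is classical. By parity, displacing by $|q_0|$ instead leaves $p(n)$ unchanged. But the normally ordered characteristic function along $q$ becomes $e^{\epsilon k^2/2}\,\mathbb E\,e^{ik|q_0|}$. This is unbounded, because the second factor decays only as $1/|k|$. That mixture of Gaussian states is therefore weakly nonclassical.

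For the states of [3], with variances $\alpha^2/2$ and $\beta^2/2$, Theorem 2 gives as $\beta\uparrow1$
$$N_1\sim\frac{4\kappa(\alpha^2-1)}{(\alpha^2+1)(1-\beta^2)},\qquad\ln\frac1\delta\sim\frac{2\kappa(\alpha^2-1)}{\alpha(1-\beta^2)}\ln\frac{\alpha+1}{\alpha-1}.\tag{6.1}$$
This explains why the three-term conditions plotted there cease to be violated before $\beta$ reaches one. Sharper finite criteria [6] cannot improve the leading order. Indeed, (5.3) with $s_0=1$ and $s_1=0$ gives $F(0)\le1$. Placing the missing weight at very large intensity shows that $p(0),\dots,p(2D-1)$ are jointly a limit of classical probabilities.

I have no closed form for $\kappa$, but any trial function in (3.3) bounds it from above. A constant on $[0,\theta]$ gives
$$\frac{Q[\psi]}{\|\psi\|^2}=\sum_k\phi_k\binom{2k}{k}\frac{\theta^k}{(c+1)_k}.$$
For one mode with $b=0$, all terms after the first are negative, and the sum through $k=5$ is negative at $\theta=2/3$. So $\kappa<2/3$. For one mode with $b>0$, the series at $\theta=1$ is $1-\frac85+\frac{16}{27}-\cdots<0$, so $\kappa<1$.

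Theorem 2 concerns the total count. It leaves open how much is gained by resolving the modes separately, and it does not cover the crossover in which $b$ tends to zero together with $\epsilon$.

## References

1. R. J. Glauber, Phys. Rev. **131**, 2766 (1963); E. C. G. Sudarshan, Phys. Rev. Lett. **10**, 277 (1963).
2. Arvind, N. Mukunda and R. Simon, J. Phys. A **31**, 565 (1998).
3. Arvind, N. Mukunda and R. Simon, Phys. Rev. A **56**, 5042 (1997).
4. D. N. Klyshko, Phys. Lett. A **213**, 7 (1996).
5. R. Simon, M. Selvadoray, Arvind and N. Mukunda, arXiv:quant-ph/9709030.
6. L. Innocenti, L. Lachman and R. Filip, npj Quantum Inf. **8**, 30 (2022); V. S. Kovtoniuk, M. Bohmann and A. A. Semenov, arXiv:2601.13869; M. Žonda et al., arXiv:2610.32908.
7. A. Avagyan, E. Knill and S. Glancy, arXiv:2209.14453.
8. I. I. Arkhipov, arXiv:1808.01790.
9. G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), Chaps. I, III and V.
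10. G. S. Agarwal and K. Tara, Phys. Rev. A **46**, 485 (1992).
11. M. Hillery, Phys. Rev. A **35**, 725 (1987).
12. A. Böttcher and P. Dörfler, Math. Nachr. **283**, 40 (2010).
13. D. S. Lubinsky, Int. Math. Res. Not. **2008**, rnn099.
14. M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorem VI.14.
15. H. Ruben, Ann. Math. Statist. **33**, 542 (1962).
16. Y. Wu and P. Yang, IEEE Trans. Inf. Theory **62**, 3702 (2016); Y. Polyanskiy and Y. Wu, arXiv:1902.05616.
17. G. Shafer, J. R. Stat. Soc. A **184**, 407 (2021).
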